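\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Completeness of the $\theta$-functional solutions of the VNSE]
{Completeness of the $\theta$-functional solutions of the Vector Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

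\begin{abstract}
Elgin, Enolski and Its solved the Manakov system in $\theta$-functions of a special family of trigonal curves of genus $2n-3$. We prove a converse to their theorem: up to constant phases and passage to the limit, their formula is the general solution. Every smooth solution on a convex domain of the $(x,t)$-plane is a limit of these solutions, locally uniformly with all derivatives, and the error decreases faster than any power of the genus. No periodicity, analyticity, boundary condition or bound on growth is assumed. The result holds for any number of components. We show that it fails for the defocusing equation, and that within this family even the Manakov soliton requires unbounded genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The slowly varying envelope of a light wave with several interacting modes is governed by the focusing Vector Nonlinear Schr\"odinger equation (VNSE)
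\begin{equation}\label{vnse}
\ii\q_t+\q_{xx}+2|\q|^2\q=0,\qquad \q=(q_1,\dots,q_N)^T .
\end{equation}
For $N=2$ this is the Manakov system \cite{man}. The equation has explicit quasi-periodic solutions, and the aim of this article is to determine which solutions they approximate.

Equation \eqref{vnse} is the compatibility condition of the linear system
\begin{equation}\label{lax}
Y_x=MY,\qquad Y_t=BY,
\end{equation}
where $M=-\ii kE+Q$, $B=kM+Q_2$, $E=\diag(1,0,\dots,0)$ and
\[
Q=\begin{pmatrix}0&\q^T\\-\bar\q&0\end{pmatrix},\qquad
Q_2=\ii\begin{pmatrix}|\q|^2&\q_x^T\\ \bar\q_x&-\bar\q\q^T\end{pmatrix}.
\]
Put $\varphi=\varphi(k;x,t)=kx+k^2t$. The best known solution is the soliton
\begin{equation}\label{soliton}
\q_{sol}=\im\kappa\;\mathrm{sech}\big(\im\varphi(\kappa;x,t)\big)\,
e^{-\ii\,\mathrm{Re}\,\varphi(\kappa;x,t)}\,\bs c,
\qquad \im\kappa>0,\quad |\bs c|=1 .
\end{equation}

Solutions in $\theta$-functions were found for $N=1$ in \cite{ik,prev}, and for several components in \cite{kr,ahh}. Elgin, Enolski and Its \cite[Theorem 5.1]{eei} obtained an effective formula for $N=2$, on a family of trigonal curves of genus $2n-3$ with $2n-1$ parameters. Kalla \cite{ka1} extended it to all $N$ and to general real coverings of degree $N+1$, and gave conditions for smoothness. She derived solitons and breathers by degeneration in \cite{ka2}.

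These results construct particular solutions. The converse results known to us restrict the solution in advance. Periodic potentials are approximated by finite-gap ones for the Hill operator \cite{mo} and for the scalar focusing equation \cite{gr,kk}. Marchenko \cite{mar} described the limits of reflectionless potentials whose spectra have a common lower bound. For \emph{linear} equations with constant coefficients no restriction is needed: by Malgrange's theorem \cite{mal}, exponential-polynomial solutions are dense among all smooth solutions on a convex domain. See also \cite{ep} for the linear Schr\"odinger equation.

We prove the analogue of Malgrange's theorem for \eqref{vnse}. According to Theorem \ref{main}, \emph{a smooth function on a convex domain solves the VNSE if and only if it is a limit of $\theta$-functional solutions}. The special curves of \cite{eei}, and their analogues for other $N$, are enough, and the error is $O(g^{-p})$ for every $p$, where $g$ is the genus. The domain may be the plane, a strip, a quadrant or a rectangle, so smooth solutions of the Cauchy problem and of initial-boundary value problems are covered, whatever their size. We know of no earlier result of this kind, even for $N=1$ and arbitrary curves. The Appendix shows that the sign of the nonlinearity cannot be reversed and that the hypothesis on the domain cannot be omitted.

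Several ingredients are borrowed. The formula rests on Krichever's Baker--Akhiezer function \cite{kr}, and its reality theory on that of Fay \cite{fay} and Dubrovin--Natanzon \cite{dn}. Solutions attached to unitary loops holomorphic at infinity were studied by Terng and Uhlenbeck \cite{tu}, and Domrin \cite{dom} developed a related theory of local analytic solutions. Normalizing eigenfunctions at corners of the domain comes from the Fokas method \cite{fi}, and correcting a non-analytic function by a $\db$-problem follows \cite{mm}. Our main step is to let the normalization point move with $k$. For an arbitrary smooth solution this gives a wave function which is holomorphic at $k=\infty$ to any prescribed order.

\section{Zero-curvature representation and unitary germs}

Rows and columns are numbered $0,\dots,N$. Every matrix is the sum of a block-diagonal part, which commutes with $E$, and an off-diagonal part. The map $[E,\cdot]$ is invertible on off-diagonal matrices. We write
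\[
F^*(k)=F(\bar k)^\dagger,\quad \Phi=e^{-\ii\varphi E},\quad
\alpha=M\,dx+B\,dt,\quad \alpha_0=-\ii E\,d\varphi ,
\]
where $d$ acts in $(x,t)$. Then $\alpha^*=-\alpha$. Hence the solution of \eqref{lax} with $Y(k;0,0)=1$, which is entire in $k$, satisfies $Y^*Y=1$. A direct calculation gives
\begin{equation}\label{u1}
Q_2=-u_{1,x}-Qu_1\quad\text{if $u_1$ is off-diagonal and } Q=\ii[E,u_1].
\end{equation}

\begin{lemma}\label{formal}
Let $\q$ be a smooth solution of \eqref{vnse} on a convex open set. There is a formal series $\hat m=1+\sum_{j\ge1}m_jk^{-j}$ with smooth coefficients such that
\[
d\hat m=\alpha\hat m-\hat m\alpha_0,\qquad \hat m^*\hat m=1,\qquad Q=\ii[E,m_1].
\]
\end{lemma}

\begin{proof}
The equation $u_x=Mu-uM'$ determines recursively a series $u=1+\sum_{j\ge1}u_jk^{-j}$ with off-diagonal $u_j$, and the block-diagonal series $M'=-\ii kE+\sum_{j\ge 1}Qu_jk^{-j}$. Here $Q=\ii[E,u_1]$. The connection $\alpha'=u^{-1}\alpha u-u^{-1}du=M'dx+B'dt$ is flat, so the off-diagonal part $F$ of $B'$ satisfies $F_x=[M',F]$. Its leading coefficient must commute with $E$, whence $F=0$. By \eqref{u1},
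\[
B'=kM'+u_{1,x}+Q_2+O(k^{-1})=-\ii k^2E+O(k^{-1}).
\]
Thus $\alpha'-\alpha_0$ is flat, block-diagonal and $O(k^{-1})$. By the Poincar\'e lemma it equals $dh\,h^{-1}$ for a block-diagonal series $h=1+O(k^{-1})$, and $uh$ solves the required equation. The series $G=(uh)^*uh$ satisfies $dG=[\alpha_0,G]$, so it is block-diagonal and constant. Take $\hat m=uhG^{-1/2}$.
\end{proof}

In general $\hat m$ diverges. The convergent case is described as follows.

\begin{definition}
A \emph{unitary germ} is a matrix function $\beta(k)$, holomorphic near $k=\infty$, with $\beta(\infty)=1$ and $\beta^*\beta=1$.
\end{definition}

\begin{lemma}\label{germ}
Let $\beta$ be a unitary germ. For every $(x,t)\in\R^2$ there are a unique entire invertible $Y_\beta$ and a unique $m_\beta=1+m_1k^{-1}+\cdots$, holomorphic near infinity, such that
\begin{equation}\label{fact}
m_\beta\Phi=Y_\beta\beta .
\end{equation}
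The relation $Q=\ii[E,m_1]$ defines a smooth solution $\q_\beta$ of \eqref{vnse} on $\R^2$, and $Y_\beta$ is its normalized solution of \eqref{lax}. Moreover $m_\beta^*m_\beta=1$, and $\q_\beta$ depends only on $\beta E\beta^{-1}$.
\end{lemma}

\begin{proof}
Apply Birkhoff's factorization theorem \cite[\S8.1]{ps} to $\Phi\beta^{-1}$ on a large circle. The determinant has winding number zero, so the partial indices have sum zero. If they were not all zero, there would be a vector $y\not\equiv0$, holomorphic inside the circle, such that $z=\Phi\beta^{-1}y$ extends holomorphically outside and vanishes at infinity. Then $y^*y=z^*z$ vanishes by Liouville's theorem. For real $k$ this gives $y=0$, a contradiction. So \eqref{fact} exists, is unique, and is smooth in $(x,t)$. The relation itself extends $Y_\beta$ to $\C$. Liouville's theorem also gives $m_\beta m_\beta^*=Y_\beta Y_\beta^*=1$.

Write $m=m_\beta$. The flat form $dY_\beta Y_\beta^{-1}=dm\,m^{-1}+m\alpha_0m^{-1}$ is polynomial in $k$. Expansion at infinity shows that its components are $M=-\ii kE+Q$ and $kM-m_{1,x}$, and unitarity gives $Q^\dagger=-Q$. The $x$-equation at order $k^{-1}$ reads $m_{1,x}=-\ii[E,m_2]+Qm_1$. Its block-diagonal part and \eqref{u1} give $-m_{1,x}=Q_2$. So the form is $\alpha$, and \eqref{vnse} holds.

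Finally, multiplying $\beta$ on the right by a block-diagonal unitary germ multiplies $m_\beta$ by the same germ and does not change $Q$.
\end{proof}

We next introduce the Lax matrices of the stationary flows. For a vector $a(k)=\sum_{j\ge1}a_jk^{-j}$, $a_j\in\C^N$, put
\begin{equation}\label{proj}
\Pi[a]=\begin{pmatrix}a_0^2&a_0a^*\\ a_0a&aa^*\end{pmatrix},\qquad a_0=(1-a^*a)^{1/2}.
\end{equation}
These are exactly the rank-one projectors $\Pi=E+O(k^{-1})$ with $\Pi^*=\Pi$. Define
\begin{equation}\label{Ln}
L_n[a]=\big(k^n\Pi[a]\big)_+,\qquad \Lambda_n[a]=\sum_{j=1}^na_ja_{n+1-j}^\dagger ,
\end{equation}
where $(\cdot)_+$ is the polynomial part. Both are polynomials in $a_j,a_j^\dagger$, $1\le j\le n$. The matrix $\Lambda_n$ is the lower block of the coefficient $\Pi_{n+1}$ of $k^{-n-1}$ in $\Pi[a]$.

\section{The spectral curve}

Let $n\ge\max(N,2)$. We consider the curves
\begin{equation}\label{curve}
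f(k,w)=w^{N+1}-k^nw^N+\sum_{j=1}^NP_{n-j}(k)\,w^{N-j}=0,\qquad \deg P_l\le l .
\end{equation}
For $N=2$ these are the curves of \cite{eei}, whose coordinates are $k/2$ and $\ii(k^n/2-w)$. Let $p_j$ be the coefficient of $k^{n-j}$ in $P_{n-j}$.

\begin{definition}
The polynomial $f$ is \emph{regular} if the affine curve \eqref{curve} is nonsingular and $\lambda^N-\sum_jp_j\lambda^{N-j}$ has distinct nonzero roots $\lambda_1,\dots,\lambda_N$. It is \emph{admissible} if, in addition, all its roots $w$ are real whenever $k$ is real.
\end{definition}

For regular $f$ the branches at infinity are
\begin{equation}\label{sheets}
w_0=k^n+O(k^{-1}),\qquad w_j=\lambda_jk^{-1}+O(k^{-2}),\quad j=1,\dots,N .
\end{equation}
Let $X$ be the Riemann surface obtained by adding the corresponding points $\infty_0,\dots,\infty_N$, with local coordinate $1/k$.

\begin{lemma}\label{genus}
The surface $X$ is connected, and its genus is
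\begin{equation}\label{g}
g=Nn-\tfrac12N(N+1).
\end{equation}
\end{lemma}

\begin{proof}
On a component not containing $\infty_0$ the function $w$ would be holomorphic and, by \eqref{sheets}, nonconstant. So there is no such component. The differential $dk/f_w$ has no zeros or poles on the affine curve. Its order is $Nn-2$ at $\infty_0$ and $n-N-1$ at each other $\infty_j$. The sum of these orders is $2g-2$.
\end{proof}

If $f$ is admissible, its coefficients are real and $X$ carries the anti-involution $\sigma(k,w)=(\bar k,\bar w)$. The fixed set $X_\R$ is the full preimage of $\R\cup\{\infty\}$ under $k$, so it separates $X$. Since $X_\R$ is a smooth curve, it contains no ramification point of $k$. For functions on $X$ we put $F^*(P)=F(\sigma P)^\dagger$.

\begin{definition}
A matrix polynomial $L=L^*$ is \emph{normalized} if $\det(w-L)$ is admissible and
\begin{equation}\label{diag}
L=\beta\,\diag(w_0,\dots,w_N)\,\beta^{-1}
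\end{equation}
for some $\beta$ holomorphic near infinity with $\beta(\infty)=1$.
\end{definition}

In this case $\beta^*\beta$ commutes with $\diag(w_j)$ and so is diagonal. After rescaling its columns, $\beta$ becomes a unitary germ, which we denote by $\beta_L$.

\begin{lemma}\label{char}
The characteristic polynomial of $L=L_n[a]$ has the form \eqref{curve}. If it is admissible and $\Lambda_n[a]$ is diagonal, then $L$ is normalized.
\end{lemma}

\begin{proof}
With $\Pi=\Pi[a]$ we have $L=k^n\Pi-\Pi_{n+1}k^{-1}+O(k^{-2})$. The spectral projector $\Pi'$ of $k^{-n}L$ for the eigenvalue near $1$ is $\Pi+O(k^{-n-1})$. Hence $(1-\Pi')\Pi(1-\Pi')=O(k^{-2n-2})$. Conjugate $\Pi'$ to $E$ by a holomorphic matrix $1+O(k^{-1})$. Then $L$ becomes block-diagonal, with lower block $-\Lambda_nk^{-1}+O(k^{-2})$. So $N$ eigenvalues are $O(k^{-1})$, and $\operatorname{tr}L=k^n$. This gives \eqref{curve}, the $\lambda_j$ being the eigenvalues of $-\Lambda_n$. If they are distinct and $\Lambda_n$ is diagonal, the lower block is diagonalized by a holomorphic matrix $1+O(k^{-1})$.
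\end{proof}

For a divisor $\mathcal F$, let $H^0(\mathcal F)$ be the space of meromorphic functions $y$ with $(y)\ge-\mathcal F$.

\begin{lemma}\label{divisor}
Let $f$ be regular, and let $\D$ be an effective divisor of degree $g$ with $H^0(\D-\infty_0)=0$. Each space $H^0(\D-\infty_0+\infty_j)$ is spanned by one function $y_j$, with $y_0=1$. The vector $y=(y_0,\dots,y_N)^T$ satisfies $L(k)y=wy$ for a matrix polynomial $L$ of the form \eqref{diag} with $\beta(\infty)=1$.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem, $\dim H^0(\D-\infty_0+\mathcal F)=\deg\mathcal F$ for effective $\mathcal F$. This gives the $y_j$. Comparing leading terms, we see that the functions $k^ly_j$, $0\le l\le n$, form a basis of $H^0(\D-\infty_0+(n+1)\sum_j\infty_j)$. This space contains every $wy_i$, which defines $L$. Take for the $j$-th column of $\beta$ the vector $y/y_j$ near $\infty_j$.
\end{proof}

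\begin{cor}\label{generic}
Let $n\ge2N$, and let $\Sigma$ be a proper algebraic subset of the space of polynomials \eqref{curve}. For a dense set of $(a_1,\dots,a_n)$, the characteristic polynomial of $L_n[a]$ is admissible and lies outside $\Sigma$.
\end{cor}

\begin{proof}
The non-regular $f$ form a constructible set. It has empty interior, by Sard's theorem applied to the constant term of $f$. So we may assume that $\Sigma$ contains it and is the zero set of a polynomial $S\ne0$.

Treat $a_j$ and $a_j^\dagger$ as independent variables. Then \eqref{proj} gives all rank-one projectors $E+O(k^{-1})$. By \eqref{sheets}, the matrix of Lemma \ref{divisor} equals $(k^n\beta E\beta^{-1})_+$, and a generic $\D$ satisfies the hypothesis of that lemma. So every regular $f$ is a characteristic polynomial in this complexified family. Consequently $S(\det(w-L_n[a]))$ is a nonzero polynomial in $a_j,a_j^\dagger$, and it is nonzero on a dense set of $(a_1,\dots,a_n)$. The roots $w$ are real for real $k$ because $L_n[a]$ is then Hermitian.
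\end{proof}

\section{Differentials, integrals and real divisors}

In this section $f$ is admissible.

\subsection{Periods and the $\theta$-function}
Since $\sigma$ reverses intersection numbers, the homology classes with $\sigma\mathfrak c=-\mathfrak c$ form a primitive Lagrangian sublattice. Choose a basis $\mathfrak a_1,\dots,\mathfrak a_g$ of it, and complete it to a canonical basis by $\mathfrak b_1,\dots,\mathfrak b_g$. Let $d\bs v$ be the vector of normalized holomorphic differentials and $\tau$ its matrix of $\mathfrak b$-periods. Put
\[
\Ab(P)=\int_{\infty_0}^Pd\bs v,\qquad
\theta(\bs z)=\sum_{\bs l\in\Z^g}\exp\{\ii\pi\bs l^T\tau\bs l+2\ii\pi\bs l^T\bs z\}.
\]
Along conjugate paths $\Ab(\sigma P)=-\overline{\Ab(P)}$. If $\mathfrak c$ is a cycle, or a path with ends on $X_\R$, then $\mathfrak c-\sigma\mathfrak c$ is a combination of $\mathfrak a$-cycles. Hence $\tau+\bar\tau$ is an integer matrix. Its diagonal entries $\pm\mathfrak b_j\circ\sigma\mathfrak b_j$ are even: the intersection points off $X_\R$ come in pairs, and $\mathfrak b_j$ crosses the separating set $X_\R$ an even number of times. It follows that
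\begin{equation}\label{conj}
\overline{\theta(\bs z)}=\theta(\bar{\bs z}),\qquad
\Ab(P)+\overline{\Ab(P)}\in\Z^g\quad(P\in X_\R).
\end{equation}

\subsection{Meromorphic integrals and the prime form}
Let $\Omega_1,\Omega_2$ be the Abelian integrals with zero $\mathfrak a$-periods whose only singularity is $\Omega_l=k^l+O(k^{-1})$ at $\infty_0$. Set
\begin{equation}\label{wind}
V_j=-\frac1{2\pi}\oint_{\mathfrak b_j}d\Omega_1,\qquad
W_j=-\frac1{2\pi}\oint_{\mathfrak b_j}d\Omega_2,\qquad
\bs r_j=\Ab(\infty_j).
\end{equation}
By uniqueness $\Omega_l(\sigma P)=\overline{\Omega_l(P)}$ along conjugate paths. So $\bs V$, $\bs W$ and $\Omega_l(\infty_j)$, $j\ge1$, are real. We denote by $\mathcal E(P,P')$ the prime form \cite{fay}, evaluated at the points at infinity in the coordinate $1/k$. One path from $\infty_0$ to $\infty_j$ is used in all these quantities.

\subsection{Real divisors}
For a divisor $\D$ of degree $g$ put $\bs D=\Ab(\D)-\bs\Delta$. Here $\bs\Delta$ is the vector of Riemann constants, and $2\bs\Delta$ is the image of the canonical class. By Riemann's theorem, $\theta(\bs D)\neq0$ if and only if $H^0(\D-\infty_0)=0$. In that case the zeros of $\theta(\Ab(P)-\bs D)$ form the unique effective divisor equivalent to $\D$.

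\begin{definition}
The divisor $\D$ is \emph{Hermitian} if $\D+\sigma\D-2\infty_0$ is the divisor of a differential $\omega$ with $\omega/dk\ge0$ on $X_\R$.
\end{definition}

This depends only on the class of $\D$, since $\omega$ may be replaced by $yy^*\omega$. The following fact is classical \cite{fay,dn}; we give a short proof in our conventions.

\begin{lemma}\label{real}
A divisor $\D$ of degree $g$ is Hermitian if and only if $\bs D\in\R^g$ modulo periods. The function $\theta$ has no zeros on $\R^g$.
\end{lemma}

\begin{proof}
Let $\D$ be Hermitian and $y\in H^0(\D-\infty_0)$. The differential $yy^*\omega$ is holomorphic, so its trace, that is, its sum over the sheets, vanishes. For real $k$ the trace is $\sum|y|^2\omega$. Hence $y=0$ and $\theta(\bs D)\ne0$.

For any divisor $\mathcal F$ the divisor $\D+\mathcal F-\sigma\mathcal F$ is also Hermitian, and its vector is $\bs D+2\,\mathrm{Re}\,\Ab(\mathcal F)$. So all points of $\bs D+\R^g$ come from Hermitian divisors, and $\theta$ has no zeros there. The winding numbers of $\theta$ along the $g$ real unit periods of this plane form an integer vector. It changes by $-\bs l$ when $\tau\bs l$ is added to $\bs D$. Choose the representative $\bs D$ for which it is zero.

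The choice $\mathcal F=\sigma\D$ gives the divisor $\sigma\D$, whose vector is $-\bs D$. Thus $-\bs D\in\bs D+\tau\bs l+\R^g$ for some $\bs l\in\Z^g$. As $\theta$ is even, its winding numbers on $-\bs D+\R^g$ vanish too. So $\bs l=0$ and $\bs D$ is real.

It remains to exhibit one Hermitian divisor. The choice $\omega=dk$ provides one, since $dk$ has double poles and no zeros on $X_\R$.
\end{proof}

\section{Algebro-geometric solutions and their completeness}

\begin{theorem}\label{main}
Let $N\ge1$.

{\rm(i)} For every admissible curve \eqref{curve}, every $\bs D\in\R^g$ and all real $\vartheta_j$, the functions
\begin{equation}\label{solution}
q_j=\frac{e^{\ii\vartheta_j}}{|\mathcal E(\infty_j,\infty_0)|}\,
\frac{\theta(\bs Vx+\bs Wt-\bs D+\bs r_j)}{\theta(\bs Vx+\bs Wt-\bs D)}\,
e^{-\ii\Omega_1(\infty_j)x-\ii\Omega_2(\infty_j)t},
\end{equation}
$j=1,\dots,N$, form a smooth bounded solution of \eqref{vnse} on $\R^2$.

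{\rm(ii)} Let $U\subset\R^2$ be open and convex, and let $\q\in C^\infty(U,\C^N)$ be any solution of \eqref{vnse}. For all large $n$ there are solutions $\q^{(n)}$ of the form \eqref{solution}, on admissible curves of genus $Nn-N(N+1)/2$, such that
\begin{equation}\label{rate}
\|\q^{(n)}-\q\|_{C^r(K)}=O(n^{-p}),\qquad n\to\infty,
\end{equation}
for every compact $K\subset U$ and all $r$ and $p$. For each $n$ the curve can be chosen outside any given proper algebraic subset of the family \eqref{curve}.

Consequently, the closure of the functions \eqref{solution} in $C^\infty(U,\C^N)$ is exactly the set of smooth solutions of the VNSE on $U$.
\end{theorem}

For $N=2$, \eqref{solution} is the formula of \cite{eei} with the constant phases left free. For general $N$, part (i) is in substance contained in \cite{ka1}. We prove it because part (ii), which is the new statement, needs the link with the Lax matrix.

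We first establish four lemmas. The first identifies the solution attached to a normalized matrix.

\begin{lemma}\label{theta}
If $L$ is normalized, then $\q_{\beta_L}$ has the form \eqref{solution} on the curve $\det(w-L)=0$, with real $\bs D$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_L$ and $m=m_\beta$. The spectral projector of $L$ is the meromorphic matrix $\Pi(P)=\adj(w-L)/f_w$ on $X$. We have $\Pi=\Pi_{00}\,yy^*$, where $y$ is the eigenvector with $y_0=1$. Put $\omega=\Pi_{00}\,dk$. Then $\omega/dk\ge0$ on $X_\R$.

The adjugate does not vanish on the affine curve, since otherwise $f_k=f_w=0$ at some point. The differential $dk/f_w$ has no zeros or poles there. So on the affine curve $(\omega)=\D+\sigma\D$, where $\D$ is the pole divisor of $y$. Near $\infty_j$ we have $\omega=\beta_{0j}(\beta_{0j})^*dk$. For $j\ge1$ include $\infty_j$ in $\D$ with multiplicity $\operatorname{ord}\beta_{0j}-1\ge0$. Then $(\omega)=\D+\sigma\D-2\infty_0$. Thus $\D$ is effective, of degree $g$ and Hermitian, and we may take $\bs D$ real. Comparing divisors and leading terms at $\infty_0$, we find
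\begin{equation}\label{omega}
\omega=-\frac{\theta(\Ab(P)-\bs D)\,\theta(\Ab(P)+\bs D)}{\theta(\bs D)^2\,\mathcal E(P,\infty_0)^2}.
\end{equation}

Let $\psi$ be the zeroth component of $Y_\beta y$. By \eqref{fact}, $\psi=m_{0j}/\beta_{0j}$ near $\infty_j$ for $j\ge1$, and $\psi=e^{-\ii\varphi}(1+O(k^{-1}))$ near $\infty_0$. Hence $\psi$ is meromorphic off $\infty_0$, with poles bounded by $\D$. With $\bs Z=\bs Vx+\bs Wt-\bs D$ this gives
\[
\psi=\frac{\theta(\Ab(P)+\bs Z)\,\theta(\bs D)}{\theta(\Ab(P)-\bs D)\,\theta(\bs Z)}\,
e^{-\ii x\Omega_1(P)-\ii t\Omega_2(P)} .
\]
Indeed, the right side is single-valued by \eqref{wind}. The ratio of the two sides is meromorphic, equals $1$ at $\infty_0$, and has poles bounded by the zeros of $\theta(\Ab(P)+\bs Z)$. It is constant because $\theta(\bs Z)\ne0$.

Now $q_j=\ii\lim km_{0j}=\ii\lim_{P\to\infty_j}k\beta_{0j}\psi$. This is \eqref{solution} with the constant factor
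\[
\ii\,\theta(\bs D)\lim_{P\to\infty_j}\frac{k\beta_{0j}}{\theta(\Ab(P)-\bs D)} .
\]
Take the limit along $X_\R$. There $|k\beta_{0j}|^2=|\omega/d(1/k)|$, and $|\theta(\Ab+\bs D)|=|\theta(\Ab-\bs D)|$ by \eqref{conj}. By \eqref{omega}, the factor has modulus $|\mathcal E(\infty_j,\infty_0)|^{-1}$.
\end{proof}

In the next two lemmas $K$ is a compact convex polygon with the origin in its interior, and $\q$ is a smooth solution on a convex neighbourhood of $K$. The matrix $Y$ solves \eqref{lax} with $Y=1$ at the origin. We fix $r$, write $\|\cdot\|$ for a Banach algebra norm on matrix functions of class $C^r(K)$, and put $\db=\partial/\partial\bar k$. Note that $\db(F^*)=(\db F)^*$.

\begin{lemma}\label{wave}
For every integer $l\ge4$ there is a smooth matrix $b(k)$, defined for large $|k|$ and independent of $(x,t)$, with $b^*b=1$, such that $m=Yb\Phi^{-1}$ satisfies
\begin{equation}\label{asym}
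\|m-1-m_1k^{-1}\|=O(|k|^{-2}),\qquad Q=\ii[E,m_1],
\end{equation}
and $\|\db m\|=O(|k|^{-l})$.
\end{lemma}

\begin{proof}
Put $p=l+2r+2$, and let $u=1+\sum_{j=1}^pm_jk^{-j}$ be the truncated series of Lemma \ref{formal}. For large $|k|$ the matrix $Z=u^{-1}Y$ is holomorphic in $k$ and satisfies
\[
dZ=(\alpha_0+\epsilon)Z,\qquad \epsilon=u^{-1}(\alpha u-u\alpha_0-du)=O(|k|^{1-p}).
\]
Also $u^*u=1+O(|k|^{-p-1})$. Both estimates hold with all derivatives in $s=(x,t)\in K$.

Let $T(s,s')=Z(s)Z(s')^{-1}$. The function $\varphi$ is linear in $s$. So the operator norm $|\Phi(s)|=\max(1,e^{\im\varphi(s)})$ is multiplicative along each ray from the origin. Duhamel's formula and Gronwall's inequality on the segment from $s'$ to $s$ therefore give
\begin{equation}\label{gron}
|T(s,s')-\Phi(s-s')|\le C|k|^{1-p}\max\big(1,e^{\im\varphi(s-s')}\big),\qquad s,s'\in K .
\end{equation}

Let $s_1,\dots,s_J$ be the vertices of $K$. Define two points of $K$ by
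\begin{equation}\label{base}
s_\pm(k)=\frac{\sum_is_i\,e^{\pm\im\varphi(k;s_i)}}{\sum_ie^{\pm\im\varphi(k;s_i)}} .
\end{equation}
They are smooth in $k$, and $\db s_\pm=O(|k|)$. If the numbers $d_i$ are nonnegative and one of them is zero, then $\sum d_ie^{-d_i}\le J\sum e^{-d_i}$. Hence $\im\varphi(s_+)$ is within $J$ of the maximum of $\im\varphi$ on $K$, and $\im\varphi(s_-)$ is within $J$ of the minimum:
\begin{equation}\label{extr}
\im\varphi(s-s_-)\ge-J,\qquad \im\varphi(s-s_+)\le J,\qquad s\in K .
\end{equation}
Set
\[
h(s)=e^{\ii\varphi(s-s_-)}\,T(s,s_-)E+T(s,s_+)(1-E).
\]
Then $h=Zb_0\Phi^{-1}$, where
\[
b_0=e^{-\ii\varphi(s_-)}Z(s_-)^{-1}E+Z(s_+)^{-1}(1-E)
\]
does not depend on $s$. By \eqref{gron} and \eqref{extr}, the matrices $e^{\ii\varphi(s-s_-)}T(s,s_-)$ and $T(s,s_+)$ are bounded, and $h=1+O(|k|^{1-p})$ uniformly on $K$.

The matrix $h$ depends on $\bar k$ only through $s_\pm$. We have $d_{s'}T=-T\,(\alpha_0+\epsilon)(s')$. In the first term of $h$ the contribution of $\alpha_0$ cancels that of the exponential, and in the second term $\alpha_0(1-E)=0$. Therefore
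\[
\db h=-e^{\ii\varphi(s-s_-)}T(s,s_-)\,\epsilon_-E-T(s,s_+)\,\epsilon_+(1-E)=O(|k|^{2-p}),
\]
where $\epsilon_\pm$ is the form $\epsilon$ at $s_\pm$ evaluated on $\db s_\pm$. Furthermore,
\[
d(h-1)=[\alpha_0,h-1]+\epsilon h,\qquad d(\db h)=[\alpha_0,\db h]+\epsilon\,\db h .
\]
So each derivative in $s$ costs at most a factor $C|k|^2$, and $\|h-1\|+\|\db h\|=O(|k|^{-l})$.

It remains to restore unitarity. The matrix $G=(uh)^*uh=\Phi b_0^*b_0\Phi^{-1}$ satisfies $G^*=G$ and $\|G-1\|+\|\db G\|=O(|k|^{-l})$. At the origin it equals $b_0^*b_0$. The binomial series gives $G^{-1/2}=\Phi(b_0^*b_0)^{-1/2}\Phi^{-1}$. Thus $b=b_0(b_0^*b_0)^{-1/2}$ and $m=uhG^{-1/2}$ have the required properties.
\end{proof}

\begin{lemma}\label{dbar}
There are constants $\varepsilon_0,C>0$, independent of $R$ and $\q$, with the following property. Let $b(k)$ be smooth for $|k|\ge R$, with $b^*b=1$. Suppose that $m=Yb\Phi^{-1}$ satisfies \eqref{asym} and
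\[
\|\db m\;m^{-1}\|\le\varepsilon(1+|k|)^{-4}\quad\text{for }|k|\ge R,\qquad\text{where }\varepsilon\le\varepsilon_0 .
\]
Then there is a unitary germ $\beta$, holomorphic for $|k|>R$, such that
\[
\|\q_\beta-\q\|\le C\varepsilon,\qquad \|m_\beta m^{-1}-1\|\le C\varepsilon\quad\text{for }|k|>R .
\]
If $b$ coincides on $|k|=R$ with a unitary germ $\gamma$ holomorphic for $|k|\ge R$, then $\beta=\gamma$.
\end{lemma}

\begin{proof}
Put $\mu=\db m\,m^{-1}$ for $|k|\ge R$ and $\mu=0$ otherwise. Since $m^*m=1$, we have $\mu^*=-\mu$. Consider the equation
\begin{equation}\label{int}
\nu(k)=1-\frac1\pi\int_\C\frac{\nu(k')\mu(k')}{k-k'}\,dA(k'),
\end{equation}
where $dA$ is area, for bounded continuous functions of $k$ with values in $C^r(K)$. The integral operator has norm at most $C\varepsilon$. So for small $\varepsilon_0$ there is a solution, and
\[
\db\nu=-\nu\mu,\qquad \nu=1+\nu_1k^{-1}+o(k^{-1}),\qquad \|\nu-1\|+\|\nu_1\|\le C\varepsilon .
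\]
In the sense of distributions $\db(\nu\nu^*)=-\nu(\mu+\mu^*)\nu^*=0$. Hence $\nu\nu^*=1$.

The matrix $\nu$ is holomorphic for $|k|<R$. The matrix $\nu m$ is holomorphic for $|k|>R$ and tends to $1$ at infinity. Let $\nu^0$ be the value of $\nu$ at $x=t=0$. Then $\beta=\nu^0b$ is a unitary germ. The continuous function $\nu Y(\nu^0)^{-1}$ is holomorphic for $|k|<R$, and for $|k|>R$ it equals the holomorphic function $\nu m\Phi\beta^{-1}$. So it is entire. Uniqueness in Lemma \ref{germ} gives $m_\beta=\nu m$ on $K$. The potential matrix of $\q_\beta$ is therefore $Q+\ii[E,\nu_1]$, which proves the estimates.

Under the last hypothesis, $\nu^0$ inside the circle and $\beta\gamma^{-1}$ outside it join to an entire function equal to $1$ at infinity. Hence $\beta=\gamma$.
\end{proof}

The last lemma replaces an arbitrary germ by one coming from a curve \eqref{curve}.

\begin{lemma}\label{poly}
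There are $n_0$ and $C$, depending only on $N$, with the following property. Let $n\ge n_0$ and $1\le\rho\le\sqrt n$. Let $\beta$ be a unitary germ, holomorphic for $|k|>\rho$, with $|\beta-1|\le1/100$ there. Then there are a normalized matrix $L$ of degree $n$, whose curve avoids a given proper algebraic subset, and a unitary germ $\gamma$, holomorphic for $|k|\ge16\rho$, such that
\[
\q_\gamma=\q_{\beta_L},\qquad |\gamma-\beta|\le C2^{-n}\quad\text{for }|k|\ge16\rho .
\]
\end{lemma}

\begin{proof}
Take $n\ge2N$ and write $\Pi=\beta E\beta^{-1}=\Pi[a]$. Then $|a|\le1/4$ for $|k|>\rho$, so $|a_j|\le\rho^j$. We change $a$ in three steps.

First, discard the $a_j$ with $j>n$. Second, write the $N\times N$ matrix $(a_1,\dots,a_N)$ as $OH$, with $O$ unitary and $H\ge0$, and replace it by $A=O(H+2^{-n})$. Then $|A^{-1}|\le2^n$, and the matrix $\Lambda_n$ of the modified sequence has norm at most $Cn\rho^{n+1}$. Third, add to $a_{n+1-j}$, for $j=1,\dots,N$, the $j$-th column of
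\[
A'=\tfrac12\big(\diag(1,\dots,N)-\Lambda_n\big)(A^\dagger)^{-1}.
\]
By \eqref{Ln} this adds $A'A^\dagger+AA'^\dagger$ to $\Lambda_n$. So the resulting vector $\tilde a(k)$ has $\Lambda_n[\tilde a]=\diag(1,\dots,N)$. For $|k|\ge8\rho$,
\[
|\tilde a-a|\le C\big(8^{-n}+2^{-n}+n2^n\rho^{n+1}(8\rho)^{N-n-1}\big)\le C2^{-n}.
\]
For large $n$, therefore, $\Pi[\tilde a]$ is holomorphic and within $C2^{-n}$ of $\Pi$ in this region. Cauchy's estimates for its Laurent coefficients show that $L=L_n[\tilde a]$ satisfies
\begin{equation}\label{close}
|k^{-n}L-\Pi|\le C2^{-n},\qquad |k|\ge16\rho .
\end{equation}

By Corollary \ref{generic}, an arbitrarily small change of $\tilde a_1,\dots,\tilde a_n$ makes the curve admissible and moves it off the given subset. The new $\Lambda_n$ is close to $\diag(1,\dots,N)$, so it is diagonalized by a unitary matrix close to $1$. Applying this matrix to all the $\tilde a_j$ does not change the curve. By Lemma \ref{char} we obtain a normalized $L$, and \eqref{close} still holds with a doubled constant.

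Let $\Pi'$ be the spectral projector of $k^{-n}L$ for the eigenvalue near $1$. For $|k|\ge16\rho$ it is holomorphic, $\Pi'^*=\Pi'$, and $|\Pi'-\Pi|\le C2^{-n}$. The matrix
\[
F=\Pi'\Pi+(1-\Pi')(1-\Pi)=1+O(2^{-n})
\]
satisfies $F(\infty)=1$ and $F\Pi=\Pi'F$, and $F^*F$ commutes with $\Pi$. So $\gamma=F(F^*F)^{-1/2}\beta$ is a unitary germ within $C2^{-n}$ of $\beta$. We have $\gamma E\gamma^{-1}=\Pi'=\beta_LE\beta_L^{-1}$, and hence $\q_\gamma=\q_{\beta_L}$ by Lemma \ref{germ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{real}, $\bs D$ comes from an effective Hermitian divisor $\D$ with $H^0(\D-\infty_0)=0$. Let $\omega$ be its differential, and take $y$ and $L$ from Lemma \ref{divisor}. The poles of $y_iy_j^*\omega$ are bounded by $\infty_i+\infty_j$. So its trace over the sheets is zero for $i\ne j$, and is a positive constant multiple of $dk$ for $i=j$. Rescale $\omega$ and $y_1,\dots,y_N$ so that these constants equal $1$.

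The matrices $yy^*\omega/dk$ on the $N+1$ sheets now have sum $1$, and their ranges are the eigenlines of $L$. They are therefore its spectral projectors. Hence $L=L^*$, and $L$ is normalized. The divisor $\D'$ constructed from $L$ in Lemma \ref{theta} satisfies $\D'+\sigma\D'=\D+\sigma\D$, and $\D'\le\D$ on the affine curve. So $\D'=\D$. Thus \eqref{solution} is a solution for one choice of the phases, and then for all, by the symmetry of \eqref{vnse}. It is smooth and bounded by Lemma \ref{real}.

(ii) Translations of $(x,t)$ preserve the class \eqref{solution}, so assume $0\in U$. Fix $r$, an integer $l>4$, and a polygon $K\subset U$ as above. Put $\rho=c\sqrt n$, where $c\in(0,1]$ is so small that, for large $n$,
\begin{equation}\label{choice}
e^{|\varphi|}\le2^{n/4}\quad\text{for }|k|\le32\rho,\ (x,t)\in K .
\end{equation}
The constants below do not depend on $n$.

Apply Lemma \ref{dbar} with $R=\rho$ to the matrix of Lemma \ref{wave}. We may take $\varepsilon=C\rho^{4-l}$. This gives a unitary germ $\beta$, holomorphic for $|k|>\rho$, with
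\begin{equation}\label{step1}
\|\q_\beta-\q\|\le C\rho^{4-l},\qquad \|m_\beta-1\|\le C/\rho\quad\text{for }|k|>\rho .
\end{equation}
At the origin $m_\beta=\beta$. So for large $n$ Lemma \ref{poly} applies and gives $L$ and $\gamma$. By Lemma \ref{theta}, $\q_\gamma$ has the form \eqref{solution}.

We now compare $\q_\gamma$ with $\q_\beta$. For $|k|\ge16\rho$ put $H=\log(\beta^{-1}\gamma)$. Then $H^*=-H$ and $|H|\le C2^{-n}$. Let $\chi(|k|)$ be a smooth real cutoff with bounded gradient, equal to $1$ at $|k|=16\rho$ and to $0$ for $|k|\ge32\rho$. Take $b=\beta e^{\chi H}$. Then $b^*b=1$, $b=\gamma$ on $|k|=16\rho$, and $m=Y_\beta b\Phi^{-1}$ equals $m_\beta$ for $|k|\ge32\rho$. Moreover
\[
\db m\;m^{-1}=(\db\chi)\,m_\beta\Phi H\Phi^{-1}m_\beta^{-1}.
\]
This is supported in $16\rho\le|k|\le32\rho$. By \eqref{choice} and \eqref{step1}, its norm is at most $C\rho^{2r}2^{-3n/4}$. Lemma \ref{dbar}, applied to the solution $\q_\beta$ with $R=16\rho$, gives
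\begin{equation}\label{step2}
\|\q_\gamma-\q_\beta\|\le C2^{-n/2}.
\end{equation}
Together, \eqref{step1} and \eqref{step2} yield $\|\q_\gamma-\q\|=O(n^{2-l/2})$, where $l$ is arbitrary.

Finally, exhaust $U$ by increasing convex polygons $K_i$. We have found numbers $n_1<n_2<\cdots$ such that each $n\ge n_i$ admits an approximation with error at most $n^{-i}$ in $C^i(K_i)$. Take it as $\q^{(n)}$ for $n_i\le n<n_{i+1}$. This proves \eqref{rate}. The last assertion follows because a $C^\infty$ limit of solutions is a solution.
\end{proof}

\section{Example: the Manakov soliton}

It was suggested in \cite[Section 6]{eei} that the soliton might arise by degeneration of the curve of genus three, that is, for $n=3$. With more general curves solitons do arise by degeneration \cite{ka2}. Within the family \eqref{curve} the situation is as follows.

\begin{prop}
On every compact set and in every $C^r$ norm, the soliton \eqref{soliton} is approximated by solutions \eqref{solution} with error $O(2^{-n/2})$. On no nonempty open set is it a $C^\infty$ limit of solutions \eqref{solution} with bounded $n$.
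\end{prop}

\begin{proof}
Let $P(x,t)$ be the orthogonal projector onto $\Phi(\kappa;x,t)(1,\bar{\bs c}^{\,T})^T$. Put
\[
m=1+\frac{\bar\kappa-\kappa}{k-\bar\kappa}\,P(x,t),\qquad \beta=m|_{x=t=0}.
\]
Then $\beta$ is a unitary germ, and the residues of $m\Phi\beta^{-1}$ at $\kappa$ and $\bar\kappa$ vanish. So $m=m_\beta$, and $q_j=2\im\kappa\;P_{0j}$ is \eqref{soliton}. The first approximation step is thus unnecessary, and \eqref{step2} gives the first claim.

Every solution \eqref{solution} comes from a normalized $L$: conjugating $L$ by a diagonal unitary matrix adjusts the phases. For such a solution $m\diag(w_j)m^{-1}=YLY^{-1}$ is entire. By \eqref{sheets}, the coefficient $\Pi_{n+1}$ of $\Pi=mEm^{-1}=\sum\Pi_jk^{-j}$ is therefore diagonal.

On the other hand, $\Pi_x=[M,\Pi]$ and $\Pi^2=\Pi$ determine recursively the off-diagonal and the block-diagonal parts of the $\Pi_j$, as universal differential polynomials in $\q,\bar\q$. The vanishing of the off-diagonal part of $\Pi_{n+1}$ is an equation
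\[
\partial_x^n\q+(\text{terms of degree at least two})=0 .
\]
It passes to $C^\infty$ limits. If the soliton satisfied it on an open set, it would do so everywhere, by analyticity. But as $x\to+\infty$ the soliton tends to zero and $|\partial_x^j\q_{sol}|\sim|\kappa|^j|\q_{sol}|$ for every $j$. So the linear term cannot be cancelled.
\end{proof}

\section{Summary: approximation procedure}

The proof gives the following procedure for a solution $\q$ near a convex polygon $K$ and a large integer $n$.

\begin{itemize}
\item Compute finitely many terms of the series of Lemma \ref{formal}.
\item Solve \eqref{lax} from the base points \eqref{base}, and form the wave function of Lemma \ref{wave}.
\item Solve \eqref{int} by iteration, with $R=c\sqrt n$, to obtain the germ $\beta$.
\item Expand $\beta E\beta^{-1}=\Pi[a]$, and adjust $a_1,\dots,a_n$ as in Lemma \ref{poly}.
\item Form $L=(k^n\Pi[a])_+$, the curve $\det(w-L)=0$, and the divisor $\D$ of Lemma \ref{theta}.
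\item Evaluate \eqref{solution}. The phases are fixed by the constant factor found in the proof of Lemma \ref{theta}.
\end{itemize}

\section{Appendix}

We show that the two hypotheses of Theorem \ref{main}(ii) cannot simply be removed. We do not determine for which non-convex domains its conclusion holds. Below $\Psi=(\psi,\eta)$, with $\eta\in\C^N$, denotes a vector solution of \eqref{lax}, and $\bs e_1=(1,0,\dots,0)^T\in\C^N$.

\begin{prop}
The solution of \eqref{vnse} equal to $0$ for $x<-1$ and to $e^{2\ii t}\bs e_1$ for $x>1$ is not a locally uniform $C^1$ limit of solutions smooth on $\R^2$.
\end{prop}

\begin{proof}
Take $k=\ii$. For a solution smooth on $\R^2$ we have $\partial_x|\Psi|^2=2|\psi|^2$. So the propagators $T_\pm(t)$ from time $0$ to time $t$ along $x=\pm2$ satisfy $|T_+(t)|\le e^8|T_-(t)|$. This inequality passes to the limit. For the given solution $T_-$ is unitary. But $T_+$ is unbounded, since for $\zeta=e^{\ii\pi/6}$ the system has the solution
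\[
\Psi=e^{-\ii(\zeta x+\zeta^2t)}\big(e^{2\ii t},\,-\ii\zeta^{-1}\bs e_1\big).\qedhere
\]
\end{proof}

\begin{prop}
The solution $\q=\bs e_1/x$ of the defocusing equation $\ii\q_t+\q_{xx}-2|\q|^2\q=0$ on the half-plane $x>0$ is not a locally uniform $C^1$ limit of smooth solutions on $\R^2$, each of which has bounded $\q$ and $\q_x$.
\end{prop}

\begin{proof}
The linear system is \eqref{lax} with $\bar\q$ replaced by $-\bar\q$, also in $|\q|^2=\q^T\bar\q$. Take $k=1+\ii$ and put $F=|\psi|^2-|\eta|^2$. Then $F_x=2|\psi|^2$.

Consider first a global solution with bounded $\q$ and $\q_x$. Normalize at the origin the solutions $\Psi$ with $\eta(-j,0)=0$, and take a limit along a subsequence as $j\to\infty$. This gives $\Psi\ne0$ with $F(x,0)\ge0$ for all $x$. Hence $\psi(\cdot,0)$, and with it $\Psi(\cdot,0)$, is square integrable at $-\infty$. As $B$ is bounded, the same holds at every $t$. By monotonicity, $F\ge0$ on $\R^2$.

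Suppose that such solutions converge to $\bs e_1/x$. Normalize their vectors $\Psi$ at $(1,0)$ and pass to a subsequence. We obtain a solution $\Psi\neq0$ for the limit potential with $F\ge0$ on the half-plane. Discarding $\eta_2,\dots,\eta_N$ preserves both properties. The remaining components are
\[
\begin{pmatrix}\psi\\ \eta_1\end{pmatrix}
=c_1e^{-\ii\varphi}\begin{pmatrix}1-\ii/(kx)\\ \ii/(kx)\end{pmatrix}
+c_2\begin{pmatrix}-\ii/(kx)\\ 1+\ii/(kx)\end{pmatrix}.
\]
As $t\to-\infty$, $F$ tends to $-|c_2|^2(1+1/x)$, so $c_2=0$. Then $F=|c_1|^2e^{2x+4t}(1-1/x)$, which is negative for $x<1$. This is a contradiction.
\end{proof}

\end{document}
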